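\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\id}{{\rm id}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\overline\partial}
\newcommand{\ol}[1]{{\overline{#1}}}
\newcommand{\jb}{{\overline\jmath}}
\newcommand{\lb}{{\overline\ell}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Curvature of moduli spaces of Higgs bundles]
{Curvature of moduli spaces of Higgs bundles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the formula of Biswas and Schumacher for the
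curvature of the Petersson-Weil metric on a moduli space of stable
Higgs bundles over a compact K\"ahler manifold. It consists of one
second order Taylor expansion and the theorem of Pythagoras. The same
expansion gives the K\"ahler property, the fiber integral formula and
the hyper-K\"ahler structure.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Hitchin \cite{Hi} and Simpson \cite{Si1}, the
Hermitian-Yang-Mills equation can be solved on every stable Higgs
bundle over a compact K\"ahler manifold. An infinitesimal deformation
of such a bundle therefore has a length, the $L^2$-norm of its
harmonic representative. Biswas and Schumacher \cite{BS} showed that
the resulting generalized Petersson-Weil metric is K\"ahler, and they
expressed its curvature through Green's operators. For vector bundles
without Higgs field this had been done by Schumacher and Toma
\cite{ST}.

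Our purpose is to simplify the proof of this curvature theorem
\cite[Theorem 5.1]{BS}. The original argument establishes six
identities for the covariant derivatives of the harmonic
Kodaira-Spencer forms. It then reduces their second covariant
derivatives by means of the Ricci and Bianchi identities and
integration by parts. Hu and Huang \cite{HH} recover the theorem from
a formula for higher direct images, which extends that of Geiger and
Schumacher \cite{GS} and rests on the same identities. A different
route, that of Jost and Peng \cite{JP}, applies the equations of Gauss
and O'Neill to quotients of infinite dimensional manifolds; see also
\cite{Bi}.

Here the harmonic forms are never differentiated. We identify the
members of a family with the central one, holomorphically in the
parameter, so that the hermitian metrics vary as little as possible
(Lemma \ref{le:frame}). All the identities we need are then Taylor
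coefficients of the two defining equations (Proposition
\ref{pr:coeff}). The derivative of the family differs from its
harmonic part by an exact form vanishing at the center. Hence the
theorem of Pythagoras gives the metric to second order (Proposition
\ref{pr:metric}), and the curvature can be read off (Theorem
\ref{th:curv}). Apart from Stokes' theorem, the only analysis used is
Hodge theory on a single fiber.

Power series have long been used in such problems. The closest
precedents are the work of Itoh \cite{It} on anti-self-dual
connections, by means of the Kuranishi map, and that of Takhtajan and
Zograf \cite{TZ} on bundles over a Riemann surface. There one first
constructs special families by solving differential equations. We
start from an arbitrary family and normalize it algebraically, by the
classical construction of a normal holomorphic frame, applied in the
parameter directions only. Kuranishi's gauge condition then follows
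from the Hermitian-Yang-Mills equation, to the order required. The
operator notation is Simpson's \cite{Si2}.

The last two sections are not needed for the curvature theorem. They
derive from the same expansion the fiber integral formula (Proposition
\ref{pr:fib}) and the hyper-K\"ahler structure (Theorem \ref{th:hk})
of \cite{BS}, the latter with one hypothesis less.

\section{Basic definitions and notation}

Throughout, $X$ is a compact connected manifold of complex dimension
$n$ with K\"ahler form
$\omega_X=\ii\, g_{\alpha\ol\beta}\,dz^\alpha\wedge dz^{\ol\beta}$.
Repeated indices are summed, and $dV=\omega_X^n/n!$. We let $\Lambda$
be $\ii$ times the adjoint of multiplication by $\omega_X$. For a
$2$-form $\gamma$ this means
$\Lambda\gamma=g^{\ol\beta\alpha}\gamma_{\alpha\ol\beta}$, or
$\Lambda\gamma\,dV=\ii\,\gamma\wedge\omega_X^{n-1}/(n-1)!$. By Stokes'
theorem, $\int_X\Lambda\gamma\,dV=0$ if $\gamma$ is $\partial$-exact
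or $\db$-exact.

A Higgs bundle consists of a holomorphic vector bundle $E$ and a
holomorphic $\End(E)$-valued $1$-form $\varphi$ with
$\varphi\wedge\varphi=0$. Given a hermitian metric $h$ on $E$, with
Chern connection $\partial_h+\db$, we put
$$
D=\db+\varphi,\qquad D'=\partial_h+\varphi^*,
$$
so that $D^2=(D')^2=0$. All brackets are graded commutators. In
particular $[b,c]=b\wedge c+c\wedge b$ for $1$-forms.

\begin{definition}
The metric $h$ is {\it Hermitian-Yang-Mills} if
\begin{equation}\label{hym}
\Lambda[D,D']=\lambda\cdot\id_E
\end{equation}
for a constant $\lambda$. In terms of the curvature of $h$, the left
side is
$g^{\ol\beta\alpha}(R_{\alpha\ol\beta}+[\varphi_\alpha,\varphi^*_{\ol\beta}])$.
\end{definition}

The constant $\lambda$ depends only on the slope of $E$. A stable
Higgs bundle has such a metric \cite{Hi,Si1}, and its only
endomorphisms are the scalars. No other property of stability enters
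the computation.

Let $C^p$ be the space of smooth $\End(E)$-valued $p$-forms, and let
$d=[D,\,\cdot\,]$. The complex $(C^\bullet,d)$ is elliptic, and we
denote its cohomology by $\HH^\bullet$. (The differential in \cite{BS}
is obtained from ours by multiplying the $(p,q)$-forms by
$(-1)^{p(p-1)/2}$, which is an isometry.) We write
$\Box=dd^*+d^*d$ for the Laplacian and $G$ for the Green's operator.

For $c\in C^1$ set $\iota c=(c^{1,0})^*-(c^{0,1})^*$. The map $\iota$
is antilinear, $\iota^2=-1$, and the $L^2$-product on $C^1$ is
$$
\langle b,c\rangle=\int_X\Lambda\tr(b\wedge\iota c)\,dV .
$$
For $f\in C^0$ and $b,c\in C^1$ we have
\begin{equation}\label{adj}
d^*b=-\Lambda[D',b],\qquad
\langle[f,b],c\rangle=\int_X\tr\bigl(f\,\Lambda[b,\iota c]\bigr)\,dV .
\end{equation}
The first equation is the usual K\"ahler identity. It follows from
$\iota(df)=-[D',f^*]$ and Stokes' theorem, applied to
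$\partial\tr(bf^*)=\tr([D',b]f^*-b\wedge[D',f^*])$. The second is the
cyclic invariance of the trace.

A {\it family} over a connected complex manifold $S$ will mean a
holomorphic vector bundle $\cE$ on $X\times S$, with Higgs fields
$\varphi_s$ on the restrictions $\cE_s$ that depend holomorphically on
$s$, and with a smooth hermitian metric $h$. We require that each
$(\cE_s,\varphi_s)$ is stable and that each $h_s$ is
Hermitian-Yang-Mills. Let $\nabla$ be the Chern connection of
$(\cE,h)$. Latin indices refer to holomorphic coordinates $s^i$ on
$S$, so that the curvature has the components
$R_{i\ol\beta}=[\nabla_i,\nabla_{\ol\beta}]$,
$R_{i\jb}=[\nabla_i,\nabla_{\jb}]$, and so on. A subscript $s$ marks
the objects belonging to $(\cE_s,\varphi_s,h_s)$.

\begin{definition}
The {\it Kodaira-Spencer forms} and the {\it generalized
Petersson-Weil metric} of the family are
$$
\eta_i=[\nabla_i,D_s]
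=\nabla_i\varphi_\alpha\,dz^\alpha+R_{i\ol\beta}\,dz^{\ol\beta},
\qquad
G^{PW}_{i\jb}=\langle\eta_i,\eta_j\rangle_s .
$$
We set $\omega_{PW}=\ii\,G^{PW}_{i\jb}\,ds^i\wedge ds^{\jb}$.
\end{definition}

\section{Deformations of Higgs bundles to second order}

Fix a point of $S$ and coordinates centered at it. We shrink $S$
whenever necessary. The symbols $E$, $D$, $D'$, $d$, $*$, $\iota$ and
$\langle\,,\rangle$ without subscript now refer to the fiber over $0$.
By $O(m)$ we denote a term that is smooth on $X\times S$ and vanishes
to order $m$ along $s=0$. Differentiation along $X$ preserves this
property.

\begin{lemma}\label{le:frame}
The smooth bundles $\cE_s$ can be identified with $E$, holomorphically
on each $\{x\}\times S$, in such a way that
$$
D_s=D+a(s),\qquad h_s=h_0(H\,\cdot\,,\cdot\,),\qquad H=1-u+O(3),
$$
where $a(s)\in C^1$ is holomorphic in $s$, $a(0)=0$, and
$u=R_{k\lb}(0)\,s^ks^{\lb}$.
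\end{lemma}

\begin{proof}
Locally on $X$, the identity of $E$ extends to isomorphisms
$E\to\cE_s$ that are holomorphic in $(x,s)$. Patching them with a
partition of unity on $X$ gives maps $T_s$ that are smooth in $(x,s)$
and holomorphic in $s$, with $T_0=\id_E$. They are invertible for
small $s$. The endomorphism $H$ describing $T_s^*h_s$ is self-adjoint,
so
$$
H=(1+p)^*(1+p)-u+O(3),
$$
where $1+p$ is the holomorphic part of its Taylor polynomial of degree
two, and $u$ is a combination of the monomials $s^ks^{\lb}$. After
replacing $T$ by $T(1+p)^{-1}$ we have $H=1-u+O(3)$. In local
holomorphic frames $a=T^{-1}\db_XT+T^{-1}\varphi_sT-\varphi$, which is
holomorphic in $s$. Finally $\nabla_{\lb}=\partial_{\lb}$ and
$\nabla_k=\partial_k+H^{-1}\partial_kH$, whence
$R_{k\lb}(0)=\partial_k\partial_{\lb}u$.
\end{proof}

With $\theta_i=H^{-1}\partial_iH$, the definition
$\eta_i=[\partial_i+\theta_i,D_s]$ becomes
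\begin{equation}\label{split}
\partial_ia=\eta_i+d_s\theta_i,\qquad
\theta_i=-R_{i\lb}(0)\,s^{\lb}+O(2).
\end{equation}
Thus $\eta_i$ represents the Kodaira-Spencer class of
$\partial/\partial s^i$, which is the class of
$\partial_iD_s=\partial_ia$ in $\HH^1$. Moreover, with
$a_{ik}=\partial_i\partial_ka(0)$,
$$
a=\eta_i(0)\,s^i+\tfrac12\,a_{ik}\,s^is^k+O(3).
$$

\begin{proposition}\label{pr:coeff}
The forms $\eta_i$ are harmonic on every fiber. At $s=0$,
\begin{equation}\label{coeff}
da_{ik}=-[\eta_i,\eta_k],\qquad d^*a_{ik}=0,\qquad
\Box R_{i\jb}=\Lambda[\eta_i,\iota\eta_j].
\end{equation}
\end{proposition}

\begin{proof}
The equation $D_s^2=0$ says $da+a\wedge a=0$. Its terms of degree one
and two are $d\eta_i=0$ and $da_{ik}=-[\eta_i,\eta_k]$.

With respect to the metric $h_0$, the primed operator of $D+a$ is
$D'+\iota a$. Passing to $h_s$ conjugates it, namely
$D'_s=H^{-1}\circ(D'+\iota a)\circ H$. Since
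$H\circ D_s\circ H^{-1}=D+a+du+O(3)$, we get
\begin{equation}\label{conj}
H\,[D_s,D'_s]\,H^{-1}=[D+a+du,\;D'+\iota a]+O(3).
\end{equation}
Apply $\Lambda$. By \eqref{hym} the left side cancels against
$\Lambda[D,D']$, and by \eqref{adj} what remains is
$$
d^*a+\Box u=\Lambda[a,\iota a]+\Lambda\, d(\iota a)+O(3).
$$
The term $\Lambda\,d(\iota a)$ is antiholomorphic in $s$. So the
coefficients of $s^i$, $s^is^k$ and $s^is^{\jb}$ give $d^*\eta_i=0$
and the other two equations in \eqref{coeff}. The form $\eta_i$ is
defined independently of Lemma \ref{le:frame}, and the center was
arbitrary. Hence it is harmonic for all $s$.
\end{proof}

\section{Expansion of the generalized Petersson-Weil metric}

\begin{proposition}\label{pr:metric}
The form $\omega_{PW}$ is closed. At $s=0$,
\begin{align}
\partial_kG^{PW}_{i\jb}&=\langle a_{ik},\eta_j\rangle,\label{first}\\
\partial_k\partial_{\lb}G^{PW}_{i\jb}
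&=\langle a_{ik},a_{j\ell}\rangle
-\langle[R_{k\lb},\eta_i],\eta_j\rangle
-\langle dR_{i\lb},dR_{j\ol k}\rangle .\label{second}
\end{align}
\end{proposition}

\begin{proof}
As $\eta_i$ is harmonic, the decomposition \eqref{split} is
orthogonal. By the theorem of Pythagoras,
$$
G^{PW}_{i\jb}=\langle\partial_ia,\partial_ja\rangle_s
-\langle d_s\theta_i,d_s\theta_j\rangle_s .
$$
The $h_s$-adjoint of an endomorphism $f$ is $H^{-1}f^*H$, so that
\begin{equation}\label{prod}
\langle b,c\rangle_s=\langle HbH^{-1},c\rangle
=\langle b,c\rangle-\langle[u,b],c\rangle+O(3).
\end{equation}
Also $d_s\theta_i=-s^{\lb}\,dR_{i\lb}(0)+O(2)$ by \eqref{split}.
Therefore
$$
G^{PW}_{i\jb}=\langle\partial_ia,\partial_ja\rangle
-s^ks^{\lb}\Bigl(\langle[R_{k\lb},\eta_i],\eta_j\rangle
+\langle dR_{i\lb},dR_{j\ol k}\rangle\Bigr)\Big|_{s=0}+O(3).
$$
Since $a$ is holomorphic, both formulas follow. The right side of
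\eqref{first} is symmetric in $i$ and $k$, so $\omega_{PW}$ is closed.
\end{proof}

\section{The curvature tensor}

Now let $S$ be the smooth base of a universal deformation. The
Kodaira-Spencer map is then bijective, that is, the $\eta_i$ are a
basis of the harmonic elements of $C^1$. So $G^{PW}$ is a K\"ahler
metric.

\begin{theorem}[Biswas-Schumacher]\label{th:curv}
Put
$$
\mu_{i\jb}=\Lambda[\eta_i,\iota\eta_j]
=g^{\ol\beta\alpha}\bigl(
[\nabla_i\varphi_\alpha,\nabla_{\jb}\varphi^*_{\ol\beta}]
+[R_{i\ol\beta},R_{\alpha\jb}]\bigr).
$$
At every point of $S$ the curvature of $G^{PW}$ is
\begin{align*}
R^{PW}_{i\jb k\lb}
&=\int_X\tr\bigl(R_{i\jb}\,\Box R_{k\lb}
+R_{i\lb}\,\Box R_{k\jb}\bigr)\,dV
-\bigl\langle[\eta_i,\eta_k],G[\eta_j,\eta_\ell]\bigr\rangle\\
&=\int_X\tr\bigl(G(\mu_{i\jb})\,\mu_{k\lb}
+G(\mu_{i\lb})\,\mu_{k\jb}\bigr)\,dV
-\bigl\langle[\eta_i,\eta_k],G[\eta_j,\eta_\ell]\bigr\rangle .
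\end{align*}
\end{theorem}

\begin{remark}
In \cite{BS} the section $\mu_{i\jb}$ is written
$\Lambda(\eta_i\wedge\eta^*_{\jb})$, and the last term is displayed as
an integral of
$\tr([\eta_i\wedge\eta_k]\wedge G[\eta^*_{\jb}\wedge\eta^*_{\lb}])$.
That integral stands for the negative of the $L^2$-product above,
which is the quantity $B$ computed in the proof given there. It cannot
be taken as a literal exterior product; see Remark \ref{re:curve}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:curv}]
Choose coordinates, centered at the given point, in which the first
derivatives of $G^{PW}$ vanish at $0$. Then $R^{PW}_{i\jb k\lb}$ is
the negative of \eqref{second}. By \eqref{first} the form $a_{ik}$ has
no harmonic part, and by \eqref{coeff} it is $d^*$-closed. Hence
$a_{ik}=d^*Gda_{ik}$. By \eqref{coeff} and \eqref{adj}, the three
terms of \eqref{second} are
\begin{align*}
\langle a_{ik},a_{j\ell}\rangle
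&=\langle da_{ik},Gda_{j\ell}\rangle
=\bigl\langle[\eta_i,\eta_k],G[\eta_j,\eta_\ell]\bigr\rangle,\\
\langle[R_{k\lb},\eta_i],\eta_j\rangle
&=\int_X\tr(R_{k\lb}\,\Box R_{i\jb})\,dV,\\
\langle dR_{i\lb},dR_{j\ol k}\rangle
&=\int_X\tr(R_{k\jb}\,\Box R_{i\lb})\,dV,
\end{align*}
where we used $(R_{j\ol k})^*=R_{k\jb}$. A K\"ahler curvature tensor
is symmetric in $i$ and $k$, and exchanging these indices gives the
first formula. The second follows because
$\Box R_{i\jb}=\mu_{i\jb}$ has trace zero, while
$R_{i\jb}-G\mu_{i\jb}$ is harmonic and therefore scalar.
\end{proof}

\begin{remark}\label{re:curve}
The last term is present even when $\dim X=1$, because $C^2$ contains
the $(1,1)$-forms. Let $X$ be a curve of genus at least two, let
$x\in X$, and let $0\to\cO_X\to E\to\cO_X(x)\to0$ be a non-split
extension. Then $E$ is stable. Take $\varphi=0$. By Serre duality
$\dim\HH^2=1$, so the universal deformation is smooth (see Section
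\ref{se:hk}). A nonzero map $\cO_X(x)\to K_X$ yields a nonzero
nilpotent holomorphic form
$$
\psi:E\to\cO_X(x)\to K_X\to E\otimes K_X .
$$
The form $\eta=\psi+\psi^*$ is harmonic, and
$[\eta,\iota\eta]=[\psi+\psi^*,\psi^*-\psi]=0$. On the other hand
$[\eta,\eta]=2[\psi,\psi^*]$ is nonzero, since a nonzero nilpotent
matrix is not normal, and it is $d$-exact by \eqref{coeff}. So the
holomorphic sectional curvature in the direction $\eta$ is strictly
negative. The non-negativity asserted for curves in
\cite[Corollary 5.3]{BS} omits this term, and does not hold in
general.
\end{remark}

\section{The fiber integral}

Consider any family over a manifold $S$. Let $\Omega$ be the curvature
form of $(\cE,h)$ on $X\times S$, and let
$\chi(s)=\langle\varphi_s,\varphi_s\rangle_s$. Up to the normalization
of its last term, the next statement is \cite[Proposition 6.1]{BS}.
The computation is theirs, with \eqref{prod} supplying the Hessian of
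$\chi$.

\begin{proposition}\label{pr:fib}
We have
$$
\omega_{PW}=\frac12\int_X\tr(\Omega\wedge\Omega)\wedge
\frac{\omega_X^{n-1}}{(n-1)!}
+\lambda\int_X\tr(\ii\,\Omega)\wedge\frac{\omega_X^n}{n!}
+\ii\,\partial\db\chi .
$$
\end{proposition}

\begin{proof}
At $s=0$ the coefficients of $\ii\,ds^i\wedge ds^{\jb}$ in the two
fiber integrals are
$$
\langle\eta_i^{0,1},\eta_j^{0,1}\rangle
-\int_X\tr(R_{i\jb}\,g^{\ol\beta\alpha}R_{\alpha\ol\beta})\,dV
\qquad\text{and}\qquad
\lambda\int_X\tr R_{i\jb}\,dV .
$$
As $\varphi_s=\varphi+a^{1,0}$, equations \eqref{prod} and \eqref{adj}
give
$$
\partial_i\partial_{\jb}\chi(0)=\langle\eta_i^{1,0},\eta_j^{1,0}\rangle
-\int_X\tr(R_{i\jb}\,\Lambda[\varphi,\varphi^*])\,dV .
$$
In the sum, the three integrals cancel by \eqref{hym}.
\end{proof}

For projective $X$, the description of $\omega_{PW}$ by Quillen
metrics is deduced from this formula in \cite[Section 6]{BS}. We have
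nothing to add to that step.

\section{Hyper-K\"ahler structure}\label{se:hk}

Let $W$ be the open subset of the moduli space of stable Higgs bundles
on which $\dim\HH^2=1$. In \cite[Theorem 8.4]{BS} the following result
is proved under the further assumption that the Hermitian-Yang-Mills
connections are projectively flat, or that $\partial_h\varphi=0$. Both
conditions turn out to hold automatically on $W$. For flat bundles the
hyper-K\"ahler structure goes back to Hitchin \cite{Hi} and Fujiki
\cite{Fu}.

\begin{theorem}\label{th:hk}
The space $W$ is smooth, and its generalized Petersson-Weil metric is
hyper-K\"ahler. The complex structures act on harmonic forms by
$I=\ii$, $J=\iota$ and $K=IJ$. The holomorphic symplectic form is
$$
\pi(\partial_i,\partial_k)=\langle\eta_k,\iota\eta_i\rangle
=\int_X\Lambda\tr(\eta_i\wedge\eta_k)\,dV .
$$
\end{theorem}

\begin{proof}
Write $d'=[D',\,\cdot\,]$. In all degrees one has the K\"ahler
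identity $d^*=d'\Lambda-\Lambda d'$ \cite[Section 1]{Si2}. The
$2$-forms $[D,D']$ and $\omega_X\id_E$ are annihilated by $d$ and
$d'$, and $\Lambda$ maps them to constant scalars. So both are
harmonic. At a point of $W$ the second spans the harmonic $2$-forms,
and hence
\begin{equation}\label{flat}
[D,D']=-\ii\,\frac{\lambda}{n}\,\omega_X\id_E .
\end{equation}
The Kuranishi space is cut out of a neighborhood of $0$ in $\HH^1$ by
the harmonic part of a form $b\wedge b$ with $b\in C^1$. Such a form
has trace zero, so it is orthogonal to $\omega_X\id_E$. Thus $W$ is
smooth.

Take a universal family over a chart of $W$. Since \eqref{flat} holds
on every fiber, the left side of \eqref{conj} is constant. The
coefficient of $s^{\jb}$ gives $d(\iota\eta_j)=0$. The same
coefficient in $(D'+\iota a)^2=0$ gives $d'(\iota\eta_j)=0$, and so
$d^*(\iota\eta_j)=0$. Therefore $\iota$ preserves the harmonic
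$1$-forms, and $I,J,K$ are isometries of the tangent bundle that
satisfy the quaternion relations.

If $d_sb=0$, then $\tr(d_sf\wedge b)=\db\tr(fb)$ for $f\in C^0$. Hence
\eqref{split} and Stokes' theorem give, for all $s$,
$$
\pi(\partial_i,\partial_k)
=\int_X\Lambda\tr(\partial_ia\wedge\partial_ka)\,dV .
$$
This is the pull-back of a constant $2$-form under the holomorphic map
$a$, so $\pi$ is holomorphic and closed. Up to constant factors, the
fundamental forms of $I,J,K$ are $\omega_{PW}$, ${\rm Re}\,\pi$ and
${\rm Im}\,\pi$. By \cite[Lemma (6.8)]{Hi}, an almost hyper-hermitian
structure whose three fundamental forms are closed is hyper-K\"ahler.
\end{proof}

\end{document}
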